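# Sparse Minors, Chromatic Number and Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract**

Erdős conjectured, and Kostochka, Sudakov and Verstraëte proved, that a triangle free graph of chromatic number $k$ has a cycle of length at least $k^{2-o(1)}$. We show that the cycle can be replaced by any graph of small enough size and treewidth. Such a graph contains as a minor every graph with at most $ck^2\log k$ edges and treewidth at most $ck/\log k$. It also contains as a minor every planar graph on at most $ck^2$ vertices, and hence a grid of side $\Omega(k)$. Both size bounds are tight up to the constant, and the treewidth bound is tight up to a factor $O(\log k)$. For every $H$ of bounded average degree, this determines the largest chromatic number of a triangle free graph with no $H$ minor within a logarithmic factor. For square grids and for graphs of bounded treewidth the factor is a constant. Our method also applies to $K_r$ free graphs and $C_5$ free graphs.

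## 1 Introduction

We write $\chi(G)$, $\alpha(G)$, $\mathrm{tw}(G)$ and $e(G)$ for the chromatic number, independence number, treewidth and number of edges of a graph $G$. Which graphs must appear in $G$ when $G$ is triangle free and $\chi(G)\ge k$? Erdős conjectured that an odd cycle of length $k^{2-o(1)}$ must. Diwan, Kenkre and Vishwanathan [6] obtained the length $\Omega(k\log\log k)$, and the conjecture was settled in [14].

**Theorem 1 (Kostochka, Sudakov and Verstraëte [14])** *A triangle free graph of chromatic number $k$ has cycles of $\Omega(k^2\log k)$ consecutive lengths.*

We ask the same question for an arbitrary minor. Let $f(H)$ be the largest chromatic number of a triangle free graph with no $H$ minor. Theorem 1 gives $f(H)=O(\sqrt{n/\log n})$ when $H$ is a cycle on $n$ vertices. At the other extreme, Delcourt and Postle [4] proved $f(K_n)=O(n)$, and recent preprints such as [19] obtain this bound without excluding triangles. Thus $f(H)=O(n)$ for every $H$ on $n$ vertices. We know of no earlier bound of smaller order for square grids. Sublinear bounds are known for the ratio $|V(G)|/\alpha(G)$ [9], but they do not carry over to $\chi$, because triangle free graphs of treewidth $t$ can need $t/2$ colors [8].

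Logarithms are to base 2. The graph $H$ always has at least one edge and no isolated vertices. (Isolated vertices can be given pendant edges.) A *model* of $H$ in $G$ consists of disjoint connected *branch sets*, one for each vertex of $H$, with an edge between the branch sets of any two adjacent vertices. We use three known facts.

* **(A)** (Nguyen [16]) If $\chi(G)\ge 4p$, then $G$ has a $p$-connected subgraph of chromatic number at least $\chi(G)-2p$.
* **(B)** (Thomas and Wollan [18]) In a $10p$-connected graph, any $p$ disjoint pairs of vertices can be joined by disjoint paths.
* **(C)** (Haxell [12]) Consider finitely many families of sets of size at most $\lambda$. Suppose that for any $t\ge1$ of the families and any set $W$ with $|W|\le 2\lambda t$, one of these $t$ families has a member disjoint from $W$. Then we can choose pairwise disjoint members, one from each family.

## 2 Our Results

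**Theorem 2** *There is a constant $c>0$ such that every triangle free graph of chromatic number at least $k\ge2$ contains as a minor*

1. *every graph with at most $ck^2\log k$ edges and treewidth at most $ck/\log k$, and*
2. *every planar graph with at most $ck^2$ vertices.*

*In part 2, any proper minor closed class may replace the planar graphs, with $c$ depending on the class.*

When $H$ has maximum degree at most three, the minor gives a subdivision of $H$.

**Corollary 1** *If $H$ has $n$ vertices and $O(n)$ edges, then*
$$\Omega\Big(\mathrm{tw}(H)+\sqrt{n/\log n}\Big)\le f(H)\le O\Big(\mathrm{tw}(H)\log n+\sqrt{n/\log n}\Big).$$
*Hence $f(H)=\Theta(\sqrt{n/\log n})$ if also $\mathrm{tw}(H)\le\sqrt n/\log^{3/2}n$. For the $t\times t$ grid, $f(H)=\Theta(t)$.*

If triangles are allowed, then $K_{n-1}$ shows that $n-1$ colors may be needed, whatever $H$ is.

We prove a more general statement. Let $a\ge1$ and $0<\beta<1$. Call $G$ an *$(a,\beta)$-graph* if each subgraph with $n\ge 2$ vertices has chromatic number at most $a(n/\log n)^\beta$. Let $t_H(x)$ be one more than the largest treewidth of a subgraph of $H$ with at most $x$ edges. Put
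$$w(H)=\sum_i t_H\big((2/3)^i e(H)\big),$$
where the sum is over all $i\ge0$ with $(2/3)^ie(H)\ge1$.

**Theorem 3** *For all $a$ and $\beta$ there is a $c>0$ with the following property. If $G$ is an $(a,\beta)$-graph with $\chi(G)\ge k\ge 2$, and*
$$e(H)\le ck^{1/\beta}\log k,\qquad w(H)\le ck,$$
*then $H$ is a minor of $G$.*

The proof divides $H$ recursively. If $G$ has two disjoint subgraphs of nearly full chromatic number, we place one part of $H$ in each. Otherwise we find a subgraph of polynomial size and large chromatic number, and embed the whole current part there. The division into these two cases, and the rerouting arguments of Section 3, follow the treatment of clique minors by Delcourt and Postle [4].

The main work is the embedding in graphs of polynomial size, in Sections 4 and 5. An expander on $n$ vertices contains as a minor every graph with up to $\Omega(n/\log n)$ edges (see [15]). This does not suffice here. We cannot afford the logarithm, and our expanders may be much smaller than $H$. We therefore embed pieces of $H$ using a constant number of vertices per edge, and link the pieces across many expanders.

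## 3 Splittings and Rooted Minors

We identify a set $F\subseteq E(H)$ with the subgraph it forms. Its *boundary* $\partial F$ is the set of vertices incident both with an edge in $F$ and with an edge outside $F$.

A *splitting* of $H$ is a rooted binary tree of nonempty edge sets. The root is $E(H)$, the leaves are single edges, and every other node is the disjoint union of its two children. A node at depth $j$ must have at most $(2/3)^{j/2}e(H)$ edges. Let $w_j$ be the largest size of the boundary of a node at depth $j$. The *cost* of the splitting is $\sum_j w_j$.

**Lemma 1** *$H$ has a splitting of cost $O(w(H))$.*

**Proof:** Any subgraph $F$ has an optimal tree decomposition on a tree of maximum degree three, with the edges of $F$ assigned to distinct leaves. Suppose at least two edges of $F$ are marked. Deleting a suitable tree edge divides $F$ into two parts that share at most $t_H(e(F))$ vertices, each containing at most two thirds of the marked edges.

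At even depths mark all edges. This gives the required sizes. At odd depths let each vertex of $\partial F$ mark one incident edge of $F$. For either child, at least $|\partial F|/6$ of these vertices have marked an edge in the other child. So its boundary has size at most $\frac56|\partial F|+t_H(e(F))$. If fewer than two edges get marked, then $|\partial F|\le2$, and we mark all edges instead.

With $t_i=t_H((2/3)^ie(H))$, we get $w_{2i+1}\le w_{2i}+t_i$ and $w_{2i+2}\le\frac56w_{2i}+3t_i$. Since $w_0=0$, summing proves the lemma. ∎

Order $E(H)$ by reading the leaves of a splitting from left to right. Every node is an interval in this order, and every initial segment is a union of nodes at distinct depths. Hence
$$\text{the boundary of any interval has size at most twice the cost.}\tag{1}$$

Let $F$ be a graph and $R\subseteq V(F)$. We say that $G$ *hosts* $(F,R)$ if $|V(G)|\ge2|R|$ and, for every injection $\phi:R\to V(G)$, there is a model of $F$ in which the branch set of each $v\in R$ contains $\phi(v)$. Such a model is *rooted at* $\phi$. We say that $G$ hosts $(F,R)$ *with $j$ spare roots* if it hosts $(F\cup M,R\cup V(M))$ for every graph $M$ disjoint from $F$, with at most $j$ vertices and maximum degree at most one.

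**Lemma 2** *Let $p\ge\max(|R|,1)$. Suppose that every subgraph of $G$ with chromatic number at least $x\ge1$ has a subgraph hosting $(F,R)$. If $G$ is $3p$-connected and $\chi(G)\ge x+45p$, then $G$ hosts $(F,R)$ with $p-|R|$ spare roots.*

**Proof:** Let $M$ and an injection $\phi$ on $R\cup V(M)$ be given, and let $Z$ be the image of $\phi$. Apply (A) to an induced subgraph of $G-Z$ of chromatic number exactly $40p$. We get a $10p$-connected subgraph $K$.

Choose two neighbors outside $Z$ for each $z\in Z$, all distinct. As $G-Z$ is $2p$-connected, it has disjoint induced paths from these neighbors to $K$, each meeting $K$ only at its end. Delete $Z$, $V(K)$ and these paths. This lowers the chromatic number by at most $p+40p+4p$. So the remaining graph has a subgraph $J$ hosting $(F,R)$. In $G-Z$ take $2|R|$ disjoint paths from $J$ to $K$, meeting $J\cup K$ only at their ends.

Extend the paths of the first family back to $Z$, direct both families towards $K$, and send half a unit of flow along each path. No vertex carries more than one unit. Each vertex of $Z$ sends one unit, and $J$ sends $|R|$ units. No arc enters $Z\cup V(J)$ or leaves $V(K)$. By integrality of flows, there are disjoint paths to $K$, one from each vertex of $Z$ and $|R|$ from $J$, whose interiors avoid $J\cup K$.

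Use (B) inside $K$ to join the path from each $\phi(v)$, $v\in R$, to a different path from $J$. At the same time, join the paths from the two ends of each edge of $M$. Finally, take a model of $F$ in $J$ rooted at the corresponding first vertices of the paths from $J$. ∎

**Lemma 3** *Let $F$ be a node of a splitting with children $F_1,F_2$, and let $b=|\partial F|+|\partial F_1|+|\partial F_2|+1$. Let $G$ be $10b$-connected. Suppose that after deleting any $2b$ or fewer vertices, there remain disjoint subgraphs $J_1,J_2$ such that $J_i$ hosts $(F_i,\partial F_i)$ with $2b$ spare roots. Then $G$ hosts $(F,\partial F)$.*

**Proof:** Given $\phi$, choose distinct neighbors $\phi'(v)$ of the vertices $\phi(v)$, outside the image of $\phi$. Take $J_1,J_2$ avoiding all these vertices. By (B) there are disjoint paths, at most $b$ in all, as follows.

* For $v\in\partial F\cap\partial F_1$, a path from $\phi(v)$ to $J_1$.
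* For $v\in\partial F\cap\partial F_2$, a path from $\phi'(v)$ to $J_2$.
* For $v\in(\partial F_1\cap\partial F_2)\setminus\partial F$, a path from $J_1$ to $J_2$.

Shorten each path with an end in $J_1$ so that only this end lies in $J_1$. These ends will be the roots of $F_1$. For every other path meeting $J_1$, its first and last vertices in $J_1$ will be the roots of an edge of $M$, or of an isolated vertex if they coincide. Take a model of $F_1\cup M$ in $J_1$ with these roots, and reroute the latter paths through the branch sets of $M$. The paths now meet the model of $F_1$ only at its roots.

Do the same in $J_2$. This only deletes parts of paths and adds vertices of $J_2$. The two models, the paths and the edges $\phi(v)\phi'(v)$ form a model of $F$ rooted at $\phi$. ∎

## 4 Expansion and Short Subdivisions

In this section and the next, $a$, $\beta$ and $d\ge1$ are fixed, $k$ is sufficiently large, and $Y$ is an $(a,\beta)$-graph with at most $k^d$ vertices. Implicit constants depend only on $a,\beta,d$. Define the constants
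$$\gamma=\frac1\beta,\qquad \theta=\frac{1-\beta}{12},\qquad \delta=\frac{\theta\beta}{8d},\qquad \varepsilon=\frac\delta4,$$
and the parameters
$$\mu=k^\theta,\qquad \rho=k^{1-\theta\beta/2},\qquad s=\lceil k^{(1+\gamma)/2}\rceil,\qquad q=\mu^3s.$$

For nonempty $A\subseteq V(Y)$ let $h(A)=|A|^{1-\delta}/\alpha(A)$, where $\alpha(A)=\alpha(Y[A])$. A *cell* is a set $X$ such that $h(X)\ge\rho$ and $h(A)\le h(X)$ for all nonempty $A\subseteq X$. Every set with $h\ge\rho$ contains a cell, namely a subset maximizing $h$. Obtaining expansion from an extremal independence ratio is a standard idea (compare [10]).

A cell satisfies $\rho\le\chi(Y[X])\le a|X|^\beta$. Since $(\gamma-1)/2\ge6\theta$, this gives
$$|X|\ge a^{-\gamma}k^{\gamma-\theta/2}\ge\mu q.\tag{2}$$

Inside a cell $X$, let $N[A]$ denote the closed neighborhood of $A$ in $Y[X]$. If $I\subseteq X$ is independent, then
$$\alpha(X)\ge|I|+\alpha(X\setminus N[I])\ge|I|+\alpha(X)\frac{|X\setminus N[I]|}{|X|}.$$
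Hence $|N[I]|\ge|I||X|/\alpha(X)\ge\rho|I|$. Now let $I$ be a largest independent subset of a nonempty set $A\subseteq X$. We have $|I|\ge\alpha(X)(|A|/|X|)^{1-\delta}$ and $|I|\ge|A|^{1-\beta}/a$. Also $\rho/(2q)^\beta\ge k^{2\theta}/4$. Therefore
$$|N[A]|\ge|N[I]|\ge|A|\,(|X|/|A|)^\delta,\tag{3}$$
$$|N[A]|\ge|N[I]|\ge12\mu|A|\quad\text{if }|A|\le2q.\tag{4}$$

We say that $u$ *reaches* $v$ in $j$ steps *through* $U$ if $v\in U$ and some path of length at most $j$ from $u$ to $v$ has all its vertices, except possibly $u$, in $U$.

**Lemma 4** *Let $X$ be a cell and $U\subseteq X_0\subseteq X$. Suppose $|N[A]\cap U|\ge\mu|A|$ for all $A\subseteq X_0$ with $|A|\le q$. If $|W|\le q$, then all but at most $2|W|/\mu$ vertices of $X_0$ reach more than $q/2$ vertices in $O(1)$ steps through $U\setminus W$.*

**Proof:** Let $A_0\subseteq X_0$ be maximal such that $|A_0|\le q$ and $|(N[A_0]\cap U)\setminus W|\le\mu|A_0|/2$. The hypothesis gives $|A_0|\le2|W|/\mu\le q/2$. Let $A\subseteq X_0\setminus A_0$ with $1\le|A|\le q/2$. By maximality, the set
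$$(N[A]\cap U)\setminus(W\cup N[A_0])$$
has more than $\mu|A|/2$ vertices. It again lies in $X_0\setminus A_0$. Start from any single vertex of $X_0\setminus A_0$ and iterate. ∎

The next lemma lets us avoid a logarithmic loss. The device of abandoning and replacing branch vertices is in the spirit of [17].

**Lemma 5** *There is a constant $L$ such that every cell $X$ contains a model, on at most $Ls$ vertices, of any graph with at most $s$ edges and no isolated vertices.*

**Proof:** Replace each vertex of degree $j$ by a path on $j$ vertices. It then suffices to find a subdivision with $O(s)$ vertices of a graph $\Gamma$ that has at most $2s$ vertices and maximum degree at most three.

Put $\nu=\mu^{1/10}$. There is a constant $r$ with the following property: if $|W|\le q/2$, then all but $2|W|/\mu$ vertices of $X$ reach at least $|X|/\nu$ vertices in $r$ steps through $X\setminus W$. Indeed, by (4) we can apply Lemma 4 with $U=X_0=X$. After that, while the reached set $A$ has size between $q/2$ and $|X|/\nu$, inequality (3) gives $|N[A]\setminus W|\ge(\nu^\delta-1)|A|$.

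Fix $Z_0\subseteq X$ of size $\lceil40s\nu\rceil$. For $W\subseteq X\setminus Z_0$, call $u,v\in Z_0$ *$W$-close* if a path of length at most $2r$ in $Y[X]$ joins them with its interior outside $Z_0\cup W$. Let $\pi(W)$ count the ordered $W$-close pairs. Choose $W_0$ to minimize
$$\pi(W)+\frac{s}{\nu}|W|.$$
Comparison with the empty set gives $|W_0|\le\nu|Z_0|^2/s=O(s\nu^3)$. So at least half the vertices of $Z_0$ reach $|X|/\nu$ vertices in $r$ steps through $X\setminus(Z_0\cup W_0)$. By averaging, some vertex is reached by all members of a set $Z\subseteq Z_0$ of size $20s$. All pairs in $Z$ are $W_0$-close.

Suppose $W\supseteq W_0$ and $|W\setminus W_0|\le s\nu$. By the choice of $W_0$, at most $s^2$ ordered pairs in $Z$ are not $W$-close. Call $z\in Z$ *bad* if at least $s$ members of $Z$ are not $W$-close to it. There are at most $s$ bad vertices, and a bad vertex stays bad as $W$ grows.

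Start with $W=W_0$ and repeat the following operations, giving priority to the first.

1. If a vertex of $\Gamma$ is unplaced, or is placed at a bad vertex, place it at a member of $Z$ that is neither bad nor previously used. Declare its incident edges unbuilt.
2. If an edge is unbuilt, choose a previously unused $z\in Z$ that is $W$-close to the positions of both its ends. Join these positions by a path of length at most $4r$ whose interior avoids $W\cup(Z_0\setminus\{z\})$. Mark $z$ as used, and add the interior vertices other than $z$ to $W$.

As long as $|W\setminus W_0|\le s\nu$, there are at most $2s+s$ placements, since each replacement abandons a different bad vertex. Hence at most $9s$ paths are built. So at most $12s$ members of $Z$ are used, and at most $36rs<s\nu$ vertices are added to $W$. The bound on $W$ is thus never exceeded. Each operation excludes at most $2s$ further members of $Z$, so it can always be carried out. When the process stops, we have a subdivision of $\Gamma$ on at most $14rs$ vertices. ∎

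A *reserve* of a cell $X$ is a set $B\subseteq X$ such that $|B|\ge\varepsilon|X|/4$ and $|N[I]\cap B|\le\varepsilon|N[I]|$ for every independent $I\subseteq X$. Reserves exist. Select each vertex with probability $\varepsilon/2$. By Chernoff's bound, a given $I$ of size $i$ fails with probability at most $\exp(-\varepsilon\rho i/6)$, and there are at most $k^{di}$ such sets. The size condition also holds with probability $1-o(1)$.

For a reserve $B$, inequalities (3) and (4) give
$$|N[A]\setminus B|\ge(1-\varepsilon)2^\delta|A|\ge(1+\delta/4)|A|\quad\text{if }|A|\le|X|/2,\tag{5}$$
$$|N[A]\setminus B|\ge6\mu|A|\quad\text{if }|A|\le2q.\tag{6}$$
We will put models inside the reserve and route paths outside it.

**Lemma 6** *Let $X$ be a cell with reserve $B$. Let $D,T\subseteq X$ with $|D\cup T|\le5\mu^2s$, and put $U=X\setminus(B\cup D\cup T)$. Suppose*
$$|N[A]\cap U|\ge\mu|A|\quad\text{for all }A\subseteq X\setminus D\text{ with }|A|\le q.\tag{7}$$
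*Take at most $2\mu s$ pairs of vertices of $(B\cup T)\setminus D$, with each vertex in at most three pairs. Then the pairs can be joined by paths whose interiors are disjoint subsets of $U$.*

**Proof:** We apply (C) to the interiors of paths, with $\lambda$ a sufficiently large constant times $\log k$. Take $t$ of the pairs and a set $W$ with $|W|\le2\lambda t\le\mu^2s$. Lemma 4, with $X_0=X\setminus D$, has at most $4\lambda t/\mu<t/3$ exceptional vertices. So one of the $t$ pairs contains no exceptional vertex.

If $q/2<|A|\le|X|/2$, then (5) gives
$$|(N[A]\cap U)\setminus W|\ge(1+\delta/4)|A|-6\mu^2s\ge(1+\delta/8)|A|.$$
Thus both vertices of this pair reach more than $|X|/2$ vertices in $O(\log k)$ steps through $U\setminus W$. They are therefore joined by a path with at most $\lambda$ interior vertices, all in $U\setminus W$. ∎

## 5 Graphs of Polynomial Size

Let $X$ be a cell and let $S\subseteq V(Y)$ have at most $\mu s$ vertices. If $A$ is a union of components of $Y[X]-S$ with $|A|\le2|X|/3$, then (3) gives $(3/2)^\delta|A|\le|A|+|S\cap X|$. Hence $|A|\le3|S\cap X|/\delta$, which is less than $|X|/3$ by (2). So no union of components has size between $|X|/3$ and $2|X|/3$. It follows that one component has more than $2|X|/3$ vertices, and that
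$$\text{this component misses at most }4|S\cap X|/\delta\text{ vertices of }X.\tag{8}$$
Call it the *main part* of $X-S$. Two cells are *equivalent* if, for every $S$ with $|S|\le\mu s$, their main parts lie in the same component of $Y-S$. This is an equivalence relation.

A cell $X$ is *heavy* if $h(X)\ge8\rho/\varepsilon$. Any subset of a heavy cell $X$ with at least $\varepsilon|X|/8$ vertices contains a cell.

For the rest of this section, $e(H)\le k^\gamma\log k$, and $F$ is a node of a splitting of $H$ of cost at most $k/2$. Put $R=\partial F$ and $n_F=32L(e(F)+s)/\varepsilon$.

**Lemma 7** *Suppose $Y$ is $(2|R|+1)$-connected and contains disjoint, pairwise equivalent heavy cells of total size at least $n_F$. Then $Y$ hosts $(F,R)$.*

**Proof:** Take a minimal such family $X_1,\dots,X_m$. By (2), $m\le\mu$. Choose a reserve $B_i$ in each $X_i$, and let $\phi:R\to V(Y)$ be an injection.

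*Pieces.* Cut $F$ into at most $e(F)/s+1$ intervals, called pieces, of at most $s$ edges each. By the choice of $n_F$, we can assign the pieces to cells so that $X_i$ receives at most $\varepsilon|X_i|/(16Ls)$ of them. By (1), the boundary of a piece in $H$ has at most $k$ vertices. It includes every vertex of the piece that lies in $R$ or in another piece.

For each piece and each vertex $v$ of its boundary, create a new vertex *labeled* $v$. For $v\in R$, label $\phi(v)$ with $v$ as well. Call all these labeled vertices *sources*, and let $p$ be their number. Then $p\le k+k(e(H)/s+1)\le\mu s$.

*An auxiliary graph.* Let $D\subseteq\bigcup_iX_i$ with $|D|\le p$. Form $Y_D$ from $Y$ by making each $X_i\setminus D$ a clique, and joining each new vertex to all of $X_i\setminus D$, where $X_i$ is the cell of its piece.

We claim that $Y_D$ has $p$ disjoint paths from the sources to $X_1\setminus D$. Let $S$ be a set of fewer than $p$ vertices. A new vertex outside $S$ has a neighbor in the main part of its cell, so by equivalence $S$ does not separate it from $X_1\setminus D$. If $S$ contains all the new vertices, then it has fewer than $|R|$ vertices in $Y$. In that case $Y-S$ is connected and meets both $\phi(R)$ and $X_1\setminus D$. Menger's theorem proves the claim.

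Moreover, a family of fewer than $p$ such paths can be replaced by a family with one more path, using at most two additional vertices of each $X_i\setminus D$. To see this, form the usual network, in which each vertex $v$ is an arc $v^-v^+$ of capacity one and edges give arcs of infinite capacity. Take a shortest augmenting path. If it passed through three previously unused vertices $u,v,z$ of one clique, in this order, then the arc $u^+z^-$ would shorten it.

*Choosing the paths.* The paths may destroy expansion near their own ends. We repair this by the following process. Start with $D=T=\emptyset$ and no paths, and alternate between two operations.

1. Augment as above until there are $p$ paths. After each augmentation, add to $T$ all vertices of the paths that lie in $\bigcup_i(X_i\setminus D)$.
2. Look for a set $A\subseteq X_i\setminus D$, for some $i$, with $|A|\le q$ and $|N[A]\setminus(B_i\cup D\cup T)|<\mu|A|$. If there is none, stop. Otherwise add $A$ to $D$ and discard the paths meeting $A$.

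The paths that survive operation 2 are paths of the new $Y_D$. At most $|D|$ paths have been discarded in total, so there have been at most $p+|D|$ augmentations. Thus, with neighborhoods taken inside the respective cells,
$$|T|\le2\mu(p+|D|),\qquad\sum_i\big|N[D\cap X_i]\setminus(B_i\cup D\cup T)\big|\le\mu|D|.$$
If $|D|\le p$ before operation 2, then $|D|\le2q$ after it. So (6) applies and gives
$$6\mu|D|\le\mu|D|+|D|+2\mu(p+|D|).$$
This forces $|D|\le p$ again. Hence operation 1 is always possible, and the process stops. At the end $|D\cup T|\le5\mu^2s$, condition (7) holds in every cell, and the paths meet the cells only in $D\cup T$.

Replace each path by a shortest path from its source to $X_1\setminus D$ within its own vertex set. Each path now meets each $X_i\setminus D$ in at most two vertices, which are consecutive, and meets $X_1\setminus D$ only at its end. A path from a new vertex joined to $X_i\setminus D$ meets that set only in its second vertex. Give each path the label of its source, and delete the new vertices.

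*Building the model.* Embed the pieces assigned to $X_i$ disjointly in $B_i\setminus(D\cup T)$, one at a time, by Lemma 5. The models use at most $\varepsilon|X_i|/16$ vertices in total. So at least $\varepsilon|X_i|/8$ vertices are always available, and they contain a cell in which to place the next piece.

Now apply Lemma 6 in each cell to the following pairs.

* For each piece and each of its boundary vertices $v$: the first vertex of the corresponding path, and a vertex of the branch set of $v$ in the model of that piece.
* The two ends of each path edge that lies inside some $X_i\setminus D$. The connection obtained replaces this edge.
* In $X_1$, for each label: consecutive members of a list of the last vertices of the paths with that label.

Each cell has at most $2p$ pairs, and each vertex is in at most three. The interiors of the connections avoid each other, the paths and the models. For each $v\in V(F)$, the branch sets of $v$ in the pieces, the paths labeled $v$ and their connections now form a connected subgraph of $Y$. These subgraphs are disjoint, and they form a model of $F$ rooted at $\phi$. ∎

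**Theorem 4** *There is a constant $C$ such that $Y$ has a subgraph hosting $(F,\partial F)$ whenever $\chi(Y)\ge\sigma(F)$, where*
$$\sigma(F)=C\Big(|\partial F|+\big(e(F)/\log k\big)^\beta+k^{1-\theta\beta/4}\Big).$$

**Proof:** By (A), at a cost of $4|R|+2$ in the chromatic number, we may assume that $Y$ is $(2|R|+1)$-connected. Suppose Lemma 7 does not apply. We show that any $V'\subseteq V(Y)$ can be colored, apart from at most $|V'|/\mu$ vertices, with
$$O\big((e(F)/\log k)^\beta+k^{1-\theta\beta/4}\big)\tag{9}$$
colors. Then $\lfloor d/\theta\rfloor+1$ rounds color all of $Y$, a contradiction when $C$ is large.

Take a maximal family of disjoint heavy cells in $V'$. Every nonempty set $A$ of vertices of $V'$ outside these cells has $h(A)<8\rho/\varepsilon$, and so $\alpha(A)\ge\varepsilon|A|/(8\rho k^{d\delta})$. Repeatedly removing a largest independent set colors these vertices with $O(\rho k^{d\delta}\log k)\le k^{1-\theta\beta/4}$ colors.

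A set $S$ of size at most $\mu s$ partitions the cells according to the components of $Y-S$ containing their main parts. Choose such sets one at a time, each strictly refining the common partition so far, until the parts are the equivalence classes. We choose no more sets than there are cells, and by (2) there are at most $|V'|/(\mu q)$ cells.

Leave a vertex of a cell $X$ uncolored if it lies outside the main part of $X-S$ for some chosen $S$. By (8), the number of such vertices is at most
$$\frac{|V'|}{\mu q}\cdot\frac{4\mu s}{\delta}\le\frac{|V'|}{\mu}.$$
Two remaining vertices from inequivalent cells lie in different components of some $Y-S$, so they are not adjacent. Each equivalence class covers fewer than $n_F$ vertices. Hence $a(n_F/\log n_F)^\beta$ colors suffice for all the remaining vertices of the cells. Since $n_F\ge k$ and $s^\beta\le k^{1-\theta\beta/4}$, this is within (9). ∎

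## 6 Bounds on $\chi$

We first pass to a subgraph of polynomial treewidth. The next lemma is the theorem of DeVos et al. [5], with the polynomial bound that now follows from [11]. We include the deduction.

**Lemma 8** *The vertices of a graph with no $K_t$ minor can be divided into two sets, each inducing a graph of treewidth $t^{O(1)}$.*

**Proof:** By Gorsky, Seweryn and Wiederrecht [11], the graph is obtained by clique sums from almost embeddable graphs in which the Euler genus, the number of apices, and the number and width of the vortices are all $t^{O(1)}$. By Dujmović, Morin and Wood [7], an almost embeddable graph with genus $g$, no apices, and $p$ vortices of width $u$ has layered treewidth at most $(u+1)(2g+2p+3)$. In particular it has a layering in which each layer has at most this treewidth.

In each summand, color the apices and the even layers red and the odd layers blue. Both classes have treewidth at most some $z=t^{O(1)}$, so cliques have at most $2z+2$ vertices. Root the tree of clique sums and process it from the root. In each summand, change the colors on the clique shared with its parent to the colors already assigned there. Each class in each summand now has treewidth at most $3z+2$. Clique sums preserve this bound. ∎

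**Proof of Theorem 3:** By taking $c$ small we may assume that $k$ is large. Suppose $G$ has no $H$ minor. Since $H$ has at most $k^{1/\beta+1}$ vertices, Lemma 8 gives a subgraph $G_0$ with $\chi(G_0)\ge k/2$ that has a tree decomposition with bags of size at most $k^d$. Here $d$ depends only on $\beta$. Use this $d$ in Sections 4 and 5. By Lemma 1, fix a splitting of $H$ of cost $O(ck)\le k/2$.

For a node $F$, let $g(F)$ be the least positive integer $x$ such that every subgraph of $G_0$ of chromatic number at least $x$ has a subgraph hosting $(F,\partial F)$. For a leaf, $g(F)\le4$, since any connected graph on at least four vertices hosts a rooted edge. Let $F$ have children $F_1,F_2$. Let $b$ be as in Lemma 3, and put $x=\max(g(F_1),g(F_2))$. We claim that
$$g(F)\le x+\lceil\sigma(F)\rceil+175b.\tag{10}$$

Take a subgraph of $G_0$ whose chromatic number is at least the right side. By (A), it has a $10b$-connected subgraph $G_1$ with $\chi(G_1)\ge x+\sigma(F)+155b$. If some subgraph of $G_1$ on at most $k^d$ vertices has chromatic number at least $\sigma(F)$, then Theorem 4 finishes the proof of (10). So assume there is none.

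Delete any $2b$ or fewer vertices from $G_1$ to obtain $G_2$. Consider the connected subgraphs of $G_2$ of chromatic number at least $x+153b$. If every two of them intersected, then by the Helly property of subtrees one bag would meet them all. Coloring this bag separately would give $\chi(G_2)<\sigma(F)+x+153b$, which is false. So two of them are disjoint.

By (A), each of these two contains a $9b$-connected subgraph of chromatic number at least $x+135b$. By Lemma 2 with $p=3b$, these host $(F_1,\partial F_1)$ and $(F_2,\partial F_2)$, respectively, with $2b$ spare roots. Lemma 3 now shows that $G_1$ hosts $(F,\partial F)$. This proves (10).

The splitting has depth $O(\log k)$, and the sizes of its nodes decrease geometrically. Summing (10) over the depths gives
$$g(E(H))=O\Big(\sum_jw_j+\big(e(H)/\log k\big)^\beta+k^{1-\theta\beta/4}\log k\Big)=O\big((c+c^\beta)k\big)+o(k).$$
For small $c$ this is less than $k/2$. So $G_0$ contains a model of $H$, a contradiction. ∎

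**Proof of Theorem 2:** By [1], a triangle free graph on $n$ vertices has an independent set of size $\Omega(\sqrt{n\log n})$. Removing such sets repeatedly shows that triangle free graphs are $(a,1/2)$-graphs for some $a$. In part 1, $w(H)=O(\mathrm{tw}(H)\log k)$. In a proper minor closed class, a graph on $n$ vertices has $O(n)$ edges and treewidth $O(\sqrt n)$ [2]. So in part 2, $t_H(x)=O(\sqrt x)$ and $w(H)=O(\sqrt{|V(H)|})$. In both cases Theorem 3 applies once $c$ is small enough. ∎

**Corollary 2** *For each $r\ge3$ there is a $c>0$ such that the following holds. Let $\chi(G)\ge k\ge2$ and $\mathrm{tw}(H)\le ck/\log k$. Then $H$ is a minor of $G$ if $G$ is $K_r$ free and $e(H)\le ck^{(r-1)/(r-2)}\log k$, or if $G$ is $C_5$ free and $e(H)\le ck^3\log k$.*

**Proof:** Use the Ramsey bounds $R(K_r,K_t)=O(t^{r-1}/\log^{r-2}t)$ from [1] and $R(C_5,K_t)=O(t^{3/2}/\sqrt{\log t})$ from [3]. As above, they allow us to take $\beta=(r-2)/(r-1)$ and $\beta=1/3$, respectively, in Theorem 3. ∎

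## 7 Lower Bounds

Two known constructions limit Theorem 2. Kim [13] constructed triangle free graphs on $n$ vertices with chromatic number $\Omega(\sqrt{n/\log n})$. Thus chromatic number $k$ is possible with $O(k^2\log k)$ vertices, and the edge bound in part 1 has the right order even for paths.

Dvořák and Kawarabayashi [8] constructed triangle free graphs of treewidth at most $t$ and chromatic number $\lceil(t+3)/2\rceil$. Thus chromatic number $k$ forces no minor of treewidth greater than $2k$. In particular it does not force a grid of side $2k+1$, so part 2 has the right order.

**Proof of Corollary 1:** A graph with fewer than $n$ vertices, or with treewidth less than $\mathrm{tw}(H)$, has no $H$ minor. The two constructions therefore give the lower bound. For the upper bound, apply Theorem 3 with $\beta=1/2$ and with $k$ a large constant times $\mathrm{tw}(H)\log n+\sqrt{n/\log n}$, using $w(H)=O(\mathrm{tw}(H)\log n)$. The $t\times t$ grid is planar and has treewidth $t$, so the last statement follows from the lower bound and part 2 of Theorem 2. ∎

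## 8 Conclusion

For a sparse graph $H$, the number of vertices and the treewidth determine $f(H)$ within a logarithmic factor. We do not know whether this factor is needed. Does chromatic number $k$ force, in a triangle free graph, every minor with at most $ck^2\log k$ edges and treewidth at most $ck$?

When $H$ is dense, our upper bound involves its number of edges and our lower bound its number of vertices. The right parameter in this case remains to be found. Finally, our argument does not prescribe the lengths or parities of the paths in a model, so it does not recover the consecutive lengths in Theorem 1. It would be interesting to have such control for subdivisions of general graphs of maximum degree three.
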